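\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\loc}[2]{#1[\![#2^{-1}]\!]}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\PSh}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Ex}{\mathrm{Ex}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Hammocks and machines: finite presentations of $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which $\infty$-categories are Dwyer--Kan localizations of a finitely presented category at finitely many morphisms. They are exactly those that are recursively presented and have a finite $2$-skeleton. Thus finitely many ordinary generators and relations suffice to encode any computable system of higher coherences.

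We also prove a Higman embedding theorem for $\infty$-categories, together with the existence of a universal example, and we characterize the classifying spaces of finitely presented monoids.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Homotopy theories from finite data}

Dwyer and Kan \cite{DKa,DKb} attached to a category $R$ with weak equivalences $W$ a simplicial category, its \emph{hammock localization}, which presents the $\infty$-categorical localization $\loc{R}{W}$. Every small $\infty$-category arises in this way \cite{DKc,BK}. Mazel-Gee \cite{MG} extended the construction to relative $\infty$-categories, and showed that zigzags of length three compute its hom-spaces when there is a homotopical three-arrow calculus. Arakawa and Cnossen \cite{AC} have since identified the hom-spaces of an arbitrary localization with spaces of hammocks.

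A guiding aim of this work is to control a homotopy theory by a small amount of strict data. But the general existence theorems produce relative categories as large as the $\infty$-categories they present. In this paper, we find exactly what can be presented by a \emph{finite} amount of strict data: finitely many objects, generating morphisms, relations, and weak equivalences.

There are two constraints on such an $\infty$-category. Its hammocks can be listed by an algorithm, so it is \emph{recursively presented} (Definition \ref{def:rp}). And it can be built with finitely many cells of dimension at most $2$, together with arbitrarily many higher cells; we say that it is \emph{of type $F_2$} (Definition \ref{def:F2}). Our main result is that there are no other constraints.

\begin{thm*}[\ref{main}]
A small $\infty$-category is equivalent to $\loc{R}{W}$, for a finitely presented category $R$ and a finite set $W$ of its morphisms, if and only if it is recursively presented and of type $F_2$.
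\end{thm*}

Dropping the finiteness hypothesis gives an analog of Higman's embedding theorem. A functor is \emph{faithful} if it includes each hom-space as a union of path components, so that no higher homotopy is lost or added on these components.

\begin{thm*}[\ref{embedding}]
An $\infty$-category with finitely generated homotopy category is recursively presented if and only if it admits a faithful functor to some $\loc{R}{W}$ with $R$ finitely presented and $W$ finite. Moreover, there is a single such pair $(R,W)$ for which every recursively presented $\infty$-category admits a faithful functor to the idempotent completion of $\loc{R}{W}$.
\end{thm*}

For $\infty$-groupoids we can take $R$ to have one object.

\begin{thm*}[\ref{monoids}]
A connected space is the classifying space of a finitely presented monoid if and only if it is recursively presented and is equivalent to a CW complex with finite $2$-skeleton.
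\end{thm*}

\noindent For example, $\mathbb{CP}^\infty$, $\Omega^\infty\Sigma^\infty S^1$ and $K(\mathbb{Q},3)$ are classifying spaces of finitely presented monoids.

\begin{rem}
The closest earlier results are of two kinds. McDuff \cite{McD} showed that every connected space is the classifying space of a monoid (see also \cite{Fie}), in the spirit of the Kan--Thurston theorem \cite{KT}. This and the results of \cite{DKc,BK} realize arbitrary homotopy theories, but give no finite presentation for one with infinitely many cells. On the other side, Higman \cite{Hig} and Murskii \cite{Mur} embedded recursively presented groups and semigroups in finitely presented ones. Baumslag--Dyer--Miller \cite{BDM} used Higman's theorem to realize suitably effective sequences of abelian groups as the homology of finitely presented groups, and Sapir \cite{Sap} constructed a Higman embedding that preserves asphericity. Here we must control the whole homotopy type, including the composition of non-invertible morphisms.
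\end{rem}

\begin{rem}
Here is the idea of the proof. We write the given $\infty$-category as a pushout
\[ \mathcal{Y}\sqcup_{\Z} h\Z , \]
where $\mathcal{Y}$ is a finite colimit of finitely generated free categories, $\Z$ is a finite colimit of recursively presented categories, and $h\Z$ is its homotopy category. We then make the constituents of $\Z$ finitely presented by adjoining Turing machines. The machines introduce homotopy over which we have no control. But we arrange that they change $\Z$ and $h\Z$ in the same way, so that the pushout is unaffected.

Several ingredients are borrowed. Simulating machines by rewriting goes back to Post \cite{Post}, and our way of forcing relations is modeled on the final step of \cite{Hig} (the ``rope trick''). Construction \ref{flatten} is the flattening of \cite{DKc}, and Construction \ref{decalage} is a relative form of d\'ecalage. The proof of Lemma \ref{retractions} is an algebraic small object argument as in \cite{Gar}, and the collage computation in Lemma \ref{admissible} is an instance of known formulas for pushouts along fully faithful functors \cite{HRS}.
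\end{rem}

\subsection{Conventions}

A \emph{category} is a small ordinary category. We also say that an $\infty$-category is a category if its hom-spaces are discrete. We compose morphisms from left to right, so that $fg$ means ``$f$, then $g$''. Functors and maps in $\Delta$ are composed from right to left, with the symbol $\circ$.

Colimits of categories are taken in $\Cat_\infty$ unless we call them \emph{strict}. We write $h\E$ for the homotopy category of $\E$, $\PSh(\E)$ for its presheaves of spaces, and $y$ for the Yoneda embedding. The strict pushout along a functor that is injective on objects is the homotopy category of the pushout. We use the following standard facts.
\begin{itemize}
\item The functor $\PSh$, with restriction maps, takes colimits to limits. Call a functor a \emph{Morita equivalence} if it is fully faithful and every object of its target is a retract of an object in its image. These are the functors inverted by $\PSh$, so they are stable under colimits and cobase change. They are also preserved by $h$.
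\item For $F:J\to\Cat$, the colimit of $F$ is the localization of the Grothendieck construction $\int F$ at the \emph{structure arrows} $(\varphi,\id)$ \cite[Corollary 3.3.4.3]{HTT}.
\item A simplicial category $X$ presents the $\infty$-category $\colim_{[n]\in\Delta^\op}X_n$. Indeed, it presents the completion of the Segal space obtained by realizing the nerves of the $X_n$ \cite[\S1]{MG}, and completion preserves colimits.
\end{itemize}

\subsection{Outline}

\begin{itemize}
\item In \S\ref{sec:pres}, we define the two conditions in the main theorem and show that they are necessary.
\item In \S\ref{sec:flat}, we prove a Higman theorem for ordinary categories in which the embedding is well behaved under all pushouts.
\item In \S\ref{sec:diag}, we extend it to finite diagrams.
\item In \S\ref{sec:main}, we prove the main theorem.
\item In \S\ref{sec:apps}, we prove the other two results stated above.
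\end{itemize}

\section{Recursive presentations and finite presentations}\label{sec:pres}

We give the definitions in \S\ref{sub:defs}, collect two elementary lemmas in \S\ref{sub:fp}, and prove the easy direction of the main theorem in \S\ref{sub:nec}.

\subsection{The two conditions}\label{sub:defs}

An \emph{enumerable set} is the quotient of a recursively enumerable subset of $\mathbb{N}$ by a recursively enumerable equivalence relation. A map of enumerable sets is \emph{computable} if it is induced by a partial recursive function.

\begin{defn}\label{def:rp}
A simplicial set is \emph{recursively presented} if its simplices form an enumerable set on which the dimension and the action of $\Delta$ are computable. A simplicial category is \emph{recursively presented} if its objects form a recursively enumerable subset of $\mathbb{N}$, and the simplices of all its hom-complexes form an enumerable set on which source, target, dimension, the action of $\Delta$, identities and composition are computable. A space or an $\infty$-category is \emph{recursively presented} if it has a model of this kind.
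\end{defn}

For a category, regarded as a discrete simplicial category, this says that it can be given by recursively enumerable sets of objects, generators and relations. Equality of morphisms need not be decidable. The constructions we use (fiber products, Grothendieck constructions, enlargement of presentations, Kan's functor $\Ex^\infty$) only require equalities to be enumerated, so they preserve recursive presentations.

\begin{defn}\label{def:F2}
A \emph{finite cell} simplicial category is one obtained from a finite set of objects by freely attaching finitely many simplices to hom-complexes. A functor of $\infty$-categories is \emph{$2$-connected} if it is essentially surjective and, on each hom-space, is bijective on $\pi_0$ and surjective on $\pi_1$ at every basepoint. An $\infty$-category is \emph{of type $F_2$} if it receives a $2$-connected functor from the $\infty$-category presented by a finite cell simplicial category.
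\end{defn}

A finite cell simplicial category $Y$ is cofibrant in the Bergner model structure \cite{Ber}, and each $Y_n$ is the free category on a finite graph.

\begin{rem}\label{cells}
By CW approximation in topological categories, a functor is $2$-connected if and only if, up to equivalence, its target is obtained from its source by attaching cells of dimension at least $2$ to hom-spaces. In particular, $2$-connected functors are stable under cobase change. On classifying spaces these cells have dimension at least $3$. So an $\infty$-groupoid is of type $F_2$ if and only if it is equivalent to a CW complex with finite $2$-skeleton. For the classifying space of a group, this is the usual meaning of the term.
\end{rem}

\subsection{Supporting material: finitely presented categories}\label{sub:fp}

A category is \emph{finitely presented} if it has finitely many objects and is given by finitely many generators and relations. It is \emph{finitely presented up to retracts} if it has a finitely presented full subcategory whose inclusion is a Morita equivalence.

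\begin{lem}\label{morita}
Let $C$ be finitely presented up to retracts, and let $S$ be a finite set of objects such that every object is a retract of a member of $S$. Then $S$ spans a finitely presented full subcategory.
\end{lem}

\begin{proof}
We can pass between any two such sets by adding and removing retracts one at a time. So suppose that $C$ has finitely many objects, that $j:x\to z$ and $\rho:z\to x$ satisfy $j\rho=\id$ with $x\neq z$, and let $C'$ be the full subcategory omitting $x$. We show that $C$ is finitely presented if and only if $C'$ is.

A presentation of $C'$ gives one of $C$ by adjoining $x$, $j$ and $\rho$, with the relation $j\rho=\id$ and a relation equating $\rho j$ with a word in $C'$.

Conversely, take a finite presentation of $C$ with $j,\rho$ among the generators. For each generator $g$, let $[g]$ be $g$, precomposed with $\rho$ if it starts at $x$ and postcomposed with $j$ if it ends at $x$. Put $e=\rho j$. Let $N$ be presented by the symbols $[g]$ and $e$, with the following relations: $e^2=e=[j]=[\rho]$; $e[g]=[g]$ if $g$ starts at $x$; $[g]e=[g]$ if $g$ ends at $x$; and the relations of $C$ with each $g$ replaced by $[g]$ and $\id_x$ by $e$. There is an evident functor $N\to C'$. There is also a functor from $C$ to the category obtained from $N$ by splitting $e$, and its restriction to $C'$ is an inverse.
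\end{proof}

\begin{lem}\label{groth}
Let $J$ be a finite category and let $F:J\to\Cat$ have finitely presented values. Then $\int F$ is finitely presented and has finitely many structure arrows. Hence $h(\colim F)$ is finitely presented.
\end{lem}

\begin{proof}
Take the presentations of the $F(j)$ and add the structure arrows as generators. Impose the rules for identities and composites of structure arrows, and their naturality with respect to each generator. This is a finite presentation of $\int F$. Adjoining inverses of the structure arrows gives one of $h(\colim F)$.
\end{proof}

\subsection{Necessity}\label{sub:nec}

\begin{prop}\label{necessary}
If $R$ is finitely presented and $W$ is finite, then $\loc{R}{W}$ is recursively presented, uniformly in the given data, and is of type $F_2$.
\end{prop}

\begin{proof}
The hammock localization of $R$ at the subcategory generated by $W$ presents $\loc{R}{W}$ \cite{DKb,Hin,AC}. Its hom-complexes are colimits, over the category of zigzag types, of nerves of categories of zigzags, and composition is concatenation \cite[2.1 and 5.5]{DKb}. All of this is enumerable from the presentation of $R$ and the set $W$.

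Let $Y'$ be the finite cell simplicial category with a $0$-simplex for each generator of $R$ and a $1$-simplex for each relation. Then $Y'\to R$ is $2$-connected. Attaching a left and a right homotopy inverse to each member of $W$ gives a finite cell simplicial category presenting $\loc{Y'}{W}$. The functor $\loc{Y'}{W}\to\loc{R}{W}$ is a cobase change of $Y'\to R$, so it is $2$-connected by Remark \ref{cells}.
\end{proof}

\section{Flat extensions and machines}\label{sec:flat}

A pushout of categories need not be a category. In this section, we construct Higman embeddings along which this never goes wrong. There are three parts.
\begin{itemize}
\item In \S\ref{sub:flat}, we define flat functors and state the result.
\item In \S\ref{sub:supp}, we give a source of flat functors and describe our machines.
\item In \S\ref{sub:higproof}, we give the proof.
\end{itemize}

\subsection{The flat embedding theorem}\label{sub:flat}

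\begin{defn}
A functor $B\to K$ between categories is \emph{flat} if it is injective on objects and, for every small $\infty$-category $\E$ and every functor $B\to\E$,
\begin{itemize}
\item the functor $\E\to\E\sqcup_BK$ is faithful, and
\item $\E\sqcup_BK$ is a category whenever $\E$ is.
\end{itemize}
\end{defn}

Flat functors are closed under composition. The strict pushout of a flat functor along a functor of categories computes the pushout in $\Cat_\infty$, and is again flat.

\begin{thm}\label{higman}
Let $Y$ be the free category on a finite graph, let $B$ be a recursively presented category, and let $\pi:B\to Y$ be a computable functor. Then $\pi$ is a composite of computable functors $B\to K\to Y$, where $B\to K$ is flat and $K$ is recursively presented and finitely presented up to retracts.
\end{thm}

\subsection{Supporting material: retractions, bimodules and machines}\label{sub:supp}

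\begin{lem}\label{retractions}
Let $\{s:x_s\to z_s\}$ be a set of monomorphisms in a small $\infty$-category $\E$. Form $\E'$ by freely adjoining, for each $s$, a morphism $\rho_s:z_s\to x_s$ and a homotopy $s\rho_s\simeq\id$. Then $\E\to\E'$ is faithful, and $\E'$ is a category if $\E$ is.
\end{lem}

\begin{proof}
A presheaf on $\E'$ is a presheaf $H$ on $\E$ together with a section of each map $s^*:H(z_s)\to H(x_s)$. The representable presheaves on $\E'$ are the free such objects on the representables of $\E$. We construct the free object on $F_0=y(c)$.

Put $F_{-1}=\emptyset$. Suppose given a monomorphism $F_{n-1}\to F_n$, and let $N_{n,s}$ be the union of the components of $F_n(x_s)$ not in $F_{n-1}(x_s)$. Define $F_{n+1}$ as the pushout of
\[ F_n\longleftarrow\coprod_sN_{n,s}\times y(x_s)\longrightarrow\coprod_sN_{n,s}\times y(z_s). \]
The right-hand map is objectwise an inclusion of components, and hence so is $F_n\to F_{n+1}$. Let $F_\infty=\colim F_n$. Then $F_\infty(x_s)=\coprod_nN_{n,s}$, and the maps $N_{n,s}\times\{\id_{z_s}\}\to F_{n+1}(z_s)$ define a section of $s^*$.

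Let $H$ be another presheaf with sections. The space of section-preserving maps $F_\infty\to H$ is the limit of a tower. Its $n$th term is the space of maps $F_n\to H$ together with compatibilities with the sections over the spaces $F_{n-1}(x_s)$. To move up one stage is to choose, for each $s$, a lift of $N_{n,s}\to H(x_s)$ to $H(z_s)$, and a path from this lift to the one given by the section of $H$. This choice is contractible. So $F_\infty$ is free on $F_0$.

It follows that $\hom_{\E'}(c',c)\simeq F_\infty(c')$. This contains $F_0(c')$ as a union of components, and it is discrete if $\E$ is a category.
\end{proof}

A \emph{$(B,M)$-bimodule} is a functor $Q:B^\op\times M\to\mathrm{Set}$. Its \emph{collage} $C_Q$ contains $B$ and $M$ as full subcategories, has $Q(x,m)$ as its set of morphisms $x\to m$, and has no morphisms from $M$ to $B$. A \emph{basis} of $Q$ is a set of elements $s:x_s\to m_s$ such that every element of $Q$ is uniquely of the form $\ell s$, with $s$ in the basis and $\ell$ a morphism of $B$.

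\begin{lem}\label{admissible}
Let $Q$ be a $(B,M)$-bimodule with a basis. Let $K$ be the category obtained from $C_Q$ by adjoining, for each $s$ in some subset of the basis, a generator $\rho_s$ and the relation $s\rho_s=\id$. Then $B\to K$ is flat.
\end{lem}

\begin{proof}
Let $f:B\to\E$ be a functor and put $\E_1=\E\sqcup_BC_Q$. A presheaf on $\E_1$ is a pair $(F,H)\in\PSh(\E)\times\PSh(C_Q)$ with an equivalence $H|_B\simeq f^*F$. The left adjoint $\iota_!$ of restriction from $C_Q$ to $B$ is extension by the empty space. So evaluation at $c\in\E$ is corepresented by $(y(c),\iota_!f^*y(c))$. For $m\in M$, write $Q_m=Q(-,m)$. Evaluation at $m$ is corepresented by
\[ \bigl(f_!Q_m,\ \ y(m)\sqcup_{\iota_!Q_m}\iota_!f^*f_!Q_m\bigr). \]
Thus $\E$ and $M$ are full subcategories of $\E_1$, there are no morphisms from $M$ to $\E$, and
\[ \hom_{\E_1}(c,m)\simeq(f_!Q_m)(c)\simeq\coprod_{s\,:\,m_s=m}\hom_\E(c,f(x_s)). \]
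In particular, $\E_1$ is a category if $\E$ is, and each basis element is a monomorphism in $\E_1$.

Now apply Lemma \ref{retractions}. The case $\E=B$ shows that $K$ is also the result of adjoining the retractions $\infty$-categorically. So in general $\E\sqcup_BK$ is obtained from $\E_1$ by adjoining retractions of monomorphisms, and the lemma gives both conditions for flatness.
\end{proof}

Next we describe our machines. Fix a finite graph $\Gamma$. A \emph{padding} of $\Gamma$ is a graph $\Sigma$ obtained by adding, at every vertex, a loop for each symbol of a nonempty finite alphabet. We call the added loops \emph{neutral}. For a path $w$ in $\Sigma$, let $\overline{w}$ be the path in $\Gamma$ obtained by deleting its neutral letters.

A \emph{machine} on $\Sigma$ has finitely many \emph{states}, each located at a vertex. A \emph{configuration} is a string $\langle\,w\,q\,w'\,\rangle$, where $q$ is a state, $w$ is a path ending at its location, and $w'$ is a path starting there. The machine acts by finitely many \emph{rules} $\alpha q\beta\to\gamma$. Here $\alpha$ is a letter or $\langle$, and $\beta$ is a letter or $\rangle$. The string $\gamma$ contains exactly one state, and has the same end markers, the same endpoints, and the same sequence of $\Gamma$-letters as $\alpha q\beta$. There is at most one rule with a given left side.

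In other words, this is a deterministic Turing machine which can read every letter, and can insert, delete and overwrite neutral letters, but cannot change the $\Gamma$-letters.

\begin{lem}\label{machine}
Let $G$ be a padding of $\Gamma$. For $\epsilon=0,1$, let $f_\epsilon$ be a computable function which takes a path $p$ in $\Gamma$ and a number $j\in\mathbb{N}$ to a path in $G$ with $\overline{f_\epsilon(p,j)}=p$. Then there is a machine on a padding $\Sigma\supset G$, with distinct states $q_0,q_1,e$ at each vertex, such that
\begin{itemize}
\item no rule has $e$ on its left side, and
\item for every path $w$ in $\Sigma$ with exactly $j$ neutral letters, the machine takes $\langle\,w\,q_\epsilon\,\rangle$ to $\langle\,e\,f_\epsilon(\overline{w},j)\,\rangle$.
\end{itemize}
\end{lem}

\begin{proof}
The machine remembers $\epsilon$ in its state. It first walks to the left end, overwriting every neutral letter by one fixed neutral letter of $G$. After this, none of its own working symbols occurs on the tape. Using a neutral marker to keep its place, it writes at the right end a separator, followed by a transcription of $(\overline{w},j)$ in neutral letters. To the right of the separator it then simulates an ordinary Turing machine, which computes a transcription of $f_\epsilon(\overline{w},j)$.

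Next it deletes the neutral letters to the left of the separator, puts a marker at the left end, and reads the transcription one letter at a time. For a neutral letter, it inserts that letter before the marker. For a $\Gamma$-letter, it moves the marker past the next letter of $\overline{w}$. Finally it erases all working symbols, walks to the left end, and enters the state $e$.
\end{proof}

\subsection{The proof of Theorem \ref{higman}}\label{sub:higproof}

\begin{proof}
Let $Y$ be free on $\Gamma$, with vertex set $O$. We may assume that $O$ is nonempty. Two kinds of replacement are permitted. We may replace $B$ by a flat, recursively presented extension over $Y$. We may also replace $B$ by a recursively presented full subcategory $B'$ whose inclusion is a Morita equivalence: if $B'\to K'$ is a solution for $B'$, then the strict pushout $B\sqcup_{B'}K'$ is a solution for $B$. We make the objects, the generators and the relations finite in turn. Generators that occur once at each vertex will be denoted by a single symbol.

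\begin{enumerate}
\item \emph{Objects.} Let $M$ be the discrete category on objects $z_o$ for $o\in O$, and put
\[ Q(-,z_o)=\coprod_{\pi(x)=o}\hom_B(-,x). \]
This has a basis with one element $x\to z_{\pi(x)}$ for each object $x$. Adjoin retractions of all of them. The extension is flat by Lemma \ref{admissible}, and it lies over $Y$ by sending the new generators to identities. Every object is now a retract of some $z_o$. So we may assume that $B$ has object set $O$ and that $\pi$ is the identity on objects.

\item \emph{Generators.} Enumerate the morphisms of $B$ as $\ell_0,\ell_1,\dots$. Let $M$ be the free category on the padding of $\Gamma$ by two symbols $b,c$, and put
\[ k_j=b^j\,\pi(\ell_j)\,c . \]
Let $Q$ be the $(B,M)$-bimodule generated by an element $r$ from each object of $B$ to the corresponding object of $M$, with relations $rk_j=\ell_jr$.

The words $k_j$ are distinct, and none is a prefix of another. So every path in $M$ is uniquely a product of words $k_j$ followed by a path $w$ that has no $k_j$ as a prefix. The elements $rw$ for such $w$ form a basis of $Q$, and $r$ is among them. Adjoin a retraction $\rho$ of each $r$. The extension is flat, and lies over $Y$ by sending $r,\rho,b,c$ to identities.

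In this extension $\ell_j=rk_j\rho$, and every object is a retract of an object of $M$. The full subcategory on the objects of $M$ is therefore generated by $\Gamma$ and the loops $b$, $c$ and $\rho r$. So we may assume that $B$ is generated by a padding $G$ of $\Gamma$, and that $\pi(w)=\overline{w}$.

\item \emph{Relations.} Enumerate as $(u_j,v_j)_{j\in\mathbb{N}}$ the pairs of parallel paths in $G$ that are equal in $B$. Since $Y$ is free, $\overline{u_j}=\overline{v_j}$. Define
\[ (f_0(p,j),f_1(p,j))=\begin{cases}(u_j,v_j)&\text{if }p=\overline{u_j},\\ (p,p)&\text{otherwise.}\end{cases} \]
In either case the two paths are equal in $B$. Choose a machine on $\Sigma$ as in Lemma \ref{machine}.

Let $M$ have three copies of $O$ as objects, called \emph{left}, \emph{right} and \emph{end}. Its generators are a copy of $\Sigma$ on the left objects, a copy of $\Sigma$ on the right objects, the states (from left objects to right objects), and the markers $\rangle$ (from right objects to end objects). Its relations are the rules that do not involve $\langle$, together with
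\begin{equation}\label{branch} q_0\,\rangle=q_1\,\rangle . \end{equation}
Let $Q$ be the $(B,M)$-bimodule generated by the markers $\langle$, from objects of $B$ to left objects. Its relations are the rules that involve $\langle$, together with
\begin{equation}\label{emit} \langle\,e\,x=x\,\langle\,e\qquad\text{for each letter }x\text{ of }G. \end{equation}
In \eqref{emit}, the $x$ on the left side is a generator of $M$, and the $x$ on the right side is a morphism of $B$.

We claim that $Q$ has a basis containing the elements $s=\langle\,e\,\rangle$. As a $B$-module, $Q$ is generated by the strings that begin with $\langle$ and continue with a path in the generators of $M$. Each string contains at most one state. Omit \eqref{branch} for the moment, and form a directed graph on the strings, with an edge for each application of a rule or of \eqref{emit} from left to right. An edge $t\to t'$ imposes the relation $t=t'$ in the first case, and $t=xt'$ in the second.

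Each string has at most one outgoing edge, so two strings lie in the same component exactly when their forward orbits meet. There are two kinds of component.
\begin{itemize}
\item Suppose that the component contains a string with state $e$. Only \eqref{emit} applies to such strings, and it shortens them. So the component has a unique string with no outgoing edge, and every other string has a unique directed path to it. The component contributes a free module on this terminal string.
\item Otherwise, every edge in the component imposes $t=t'$. The component contributes a free module on the common class of its strings.
\end{itemize}
This gives a basis, which contains each $s$. Now \eqref{branch} adds the relations $\langle\,w\,q_0\,\rangle=\langle\,w\,q_1\,\rangle$. If $w$ has $j$ neutral letters, then by Lemma \ref{machine} and \eqref{emit} this reads
\begin{equation}\label{forced} f_0(\overline{w},j)\,s=f_1(\overline{w},j)\,s , \end{equation}
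which already holds. The claim follows.

Form $K$ by adjoining a retraction $\rho$ of each $s$ to the collage of $Q$. Then $B\to K$ is flat by Lemma \ref{admissible}. Every relation preserves the sequence of $\Gamma$-letters, so $\pi$ extends to $K$.

Finally, $K$ has finitely many objects and generators, and its only infinite family of relations is $u_j=v_j$. These are redundant. Given $j$, choose $w$ with $j$ neutral letters and $\overline{w}=\overline{u_j}$. Then \eqref{forced} is the equation $u_js=v_js$, and its derivation uses only the rules, \eqref{branch} and \eqref{emit}. Composing with $\rho$ gives $u_j=v_j$. So $K$ is finitely presented. \qedhere
\end{enumerate}
\end{proof}

\section{Finite diagrams of recursively presented categories}\label{sec:diag}

We now apply Theorem \ref{higman} at each vertex of a diagram, and then identify an invariant that this process leaves unchanged. Throughout this section, we fix
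\begin{itemize}
\item a finite category $J$ whose objects are ordered so that every non-identity morphism goes strictly upward,
\item a diagram $B:J\to\Cat$ of recursively presented categories and computable functors,
\item a diagram $Y:J\to\Cat$ of free categories on finite graphs, and
\item a computable natural transformation $B\to Y$.
\end{itemize}

\begin{prop}\label{replace}
There is a factorization $B\to K\to Y$ and a subdiagram $K'\subset K$ with the following properties.
\begin{enumerate}
\item The functor $\colim B\to\colim K$ is a finite composite of cobase changes of flat functors.
\item Each $K'_j$ is a finitely presented full subcategory of $K_j$, and its inclusion is a Morita equivalence.
\end{enumerate}
Moreover, $K'$ can be chosen to contain any given finite set of objects of $B$.
\end{prop}

\begin{proof}
We treat the objects $i\in J$ in increasing order. Factor $B_i\to Y_i$ as $B_i\to L\to Y_i$ by Theorem \ref{higman}, and replace $B$ by the strict pushout of diagrams
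\[ B\longleftarrow\hom_J(i,-)\times B_i\longrightarrow\hom_J(i,-)\times L . \]
At each object of $J$, this is a finite sequence of pushouts along the flat functor $B_i\to L$. So it is also a pushout in $\Fun(J,\Cat_\infty)$, and it replaces $\colim B$ by $(\colim B)\sqcup_{B_i}L$. The new diagram is again recursively presented and lies over $Y$. Its value at $i$ is $L$, and its values at smaller objects are unchanged.

At the end we obtain a diagram $K$ satisfying (1), whose values are finitely presented up to retracts. In each $K_j$, choose a finite set of objects of which all objects are retracts, and include the given objects. Close these sets under the transition functors. They remain finite, and they span the required subdiagram by Lemma \ref{morita}.
\end{proof}

\begin{prop}\label{key}
Put $\Z=\colim B$ and $\mathcal{Y}=\colim Y$. Then $\mathcal{Y}\sqcup_\Z h\Z$ is the localization of a finitely presented category at finitely many morphisms.
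\end{prop}

\begin{proof}
Suppose that $\Z_1=\Z\sqcup_CL$ is a cobase change of a flat functor $C\to L$, and that $\Z\to\mathcal{Y}$ is extended over $\Z_1$. By flatness, $h\Z\sqcup_\Z\Z_1\simeq h\Z\sqcup_CL$ is a category. It has the same homotopy category as $\Z_1$, so it is $h\Z_1$. Therefore
\[ \mathcal{Y}\sqcup_{\Z_1}h\Z_1\simeq\mathcal{Y}\sqcup_{\Z_1}(\Z_1\sqcup_\Z h\Z)\simeq\mathcal{Y}\sqcup_\Z h\Z . \]
So we may replace $B$ by the diagram $K$ of Proposition \ref{replace}.

Put $\Z'=\colim K'$. The functors $\Z'\to\Z$ and $h\Z'\to h\Z$ are Morita equivalences, and hence so is
\[ \mathcal{Y}\sqcup_{\Z'}h\Z'\longrightarrow\mathcal{Y}\sqcup_\Z h\Z . \]
Every object of the target comes from $\mathcal{Y}$, because $\Z\to h\Z$ is essentially surjective. So this functor is an equivalence.

By Lemma \ref{groth}, the span
\[ \textstyle\int Y\longleftarrow\int K'\longrightarrow h\Z' \]
consists of finitely presented categories, and its Grothendieck construction $R$ is finitely presented. Let $W$ be the finite set consisting of the structure arrows of $R$ and those of $\int Y$. Then $\loc{R}{W}\simeq\mathcal{Y}\sqcup_{\int K'}h\Z'$. Both functors out of $\int K'$ factor through its localization $\Z'$, so this pushout is $\mathcal{Y}\sqcup_{\Z'}h\Z'$.
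\end{proof}

\section{Localizations of finitely presented categories}\label{sec:main}

We can now state and prove the main result.

\begin{thm}\label{main}
For a small $\infty$-category $\D$, the following are equivalent.
\begin{enumerate}
\item There is a finitely presented category $R$ and a finite set $W$ of its morphisms with $\loc{R}{W}\simeq\D$.
\item $\D$ is recursively presented and of type $F_2$.
\end{enumerate}
\end{thm}

Proposition \ref{necessary} shows that (1) implies (2). For the converse, we build a diagram as in \S\ref{sec:diag} whose associated pushout is $\D$. We construct it in \S\ref{sub:res}, compute the homotopy category of its colimit in \S\ref{sub:hz}, and conclude in \S\ref{sub:end}.

\subsection{Resolving the flattening}\label{sub:res}

\begin{constr}\label{flatten}
Let $X$ be a simplicial category presenting $\D$, and let $A$ be the Grothendieck construction of $X:\Delta^\op\to\Cat$. Its objects are pairs $(x,n)$. A morphism $(x,n)\to(x',n')$ is a pair $(\theta,g)$ with $\theta:[n']\to[n]$ and $g\in X(x,x')_{n'}$, and
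\[ (\theta,g)(\theta',g')=(\theta\circ\theta',\ \theta'^*(g)\,g') . \]
Let $W_A$ be the set of structure arrows $(\theta,1)$, where $1$ denotes an identity. Then $\loc{A}{W_A}\simeq\D$.
\end{constr}

Now assume (2), and choose $X$ to be recursively presented. Applying $\Ex^\infty$, which preserves finite products, we may assume that its hom-complexes are Kan. The given $2$-connected functor is then represented by a simplicial functor $p:Y\to X$ with $Y$ a finite cell simplicial category. This functor is computable, since it is determined by finitely many values.

We may further assume that $p$ is the identity on objects and that $p_0:Y_0\to X_0$ is an isomorphism. To arrange this, replace $X$ by the simplicial category with the objects of $Y$ in which an $n$-simplex from $x$ to $x'$ is an $n$-simplex of $X(px,px')$ together with a lift to $Y(x,x')_0$ of each of its vertices. This hom-complex maps by a trivial fibration onto a full subcomplex of the Kan complex $X(px,px')$ that meets every component. So it is Kan, and the new simplicial category still presents $\D$ and is recursively presented.

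\begin{constr}\label{decalage}
For $0\le m\le2$, define a category $B_m$ as follows. An object is a pair $(x,a)$, with $x$ an object of $X$ and $a:[m]\to[n]$ a map in $\Delta$. A morphism $(x,a)\to(x',a')$, where $a':[m]\to[n']$, is a triple $(\theta,g,u)$ such that
\begin{itemize}
\item $(\theta,g):(x,n)\to(x',n')$ is a morphism of $A$ with $\theta\circ a'=a$, and
\item $u\in Y(x,x')_m$ satisfies $p(u)=a'^*(g)$.
\end{itemize}
Composition is induced by that of $A$ and $Y_m$.

Let $J$ be the opposite of the category of injections between $[0]$, $[1]$ and $[2]$. An injection $\delta$ acts by $a\mapsto a\circ\delta$ and $u\mapsto\delta^*u$. This gives a diagram $B:J\to\Cat$, with compatible projections $B_m\to Y_m$ and $B_m\to A$. The transformation $B\to Y|_J$ satisfies the hypotheses of \S\ref{sec:diag}.
\end{constr}

\begin{lem}\label{reflect}
The projection $B_m\to Y_m$ is the localization at the morphisms $(\theta,1,1)$.
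\end{lem}

\begin{proof}
It inverts these morphisms. A morphism $(x,a)\to(x',\id_{[m]})$ must have $\theta=a$ and $g=p(u)$, so it amounts to an element $u\in Y(x,x')_m$. Thus the projection has the fully faithful right adjoint $x\mapsto(x,\id_{[m]})$. It is therefore the localization at the components of the unit, which are the morphisms $(a,1,1)$.
\end{proof}

\subsection{The homotopy category of the resolution}\label{sub:hz}

Put $\Z=\colim_JB$. The next lemma is where the $2$-connectedness of $p$ does its work.

\begin{lem}\label{hz}
The functor $h\Z\to A$ is an equivalence.
\end{lem}

\begin{proof}
Write the objects of $B_0$ as $(x,n,i)$ with $i\in[n]$. Since $Y_0=X_0$, each morphism $(\theta,g):(x,n)\to(x',n')$ of $A$ has a unique lift to $B_0$ with target $(x',n',i)$, for each $i\in[n']$.

Let $T$ be a category. Then $\Fun(h\Z,T)\simeq\lim\Fun(B_m,T)$ is the category of functors $\Phi:B_0\to T$ with a natural isomorphism $\alpha:\Phi\circ d_1\cong\Phi\circ d_0$ that satisfies the cocycle condition on the objects of $B_2$. The components of $\alpha$ are isomorphisms $\alpha_{ij}:\Phi(x,n,i)\to\Phi(x,n,j)$ for $i\le j$, with $\alpha_{ij}\alpha_{jk}=\alpha_{ik}$. Transporting $\Phi$ along the $\alpha_{0i}$, we may take $\alpha$ to be the identity. So $\Fun(h\Z,T)$ is equivalent to the category of functors $\Phi$ with $\Phi\circ d_1=\Phi\circ d_0$, and natural transformations whose components do not depend on $i$.

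As $B_0\to A$ is surjective on objects and morphisms, it suffices to show that every such $\Phi$ factors through $A$. Let $\Phi_i(\theta,g)$ be its value on the lift of $(\theta,g)$ with target vertex $i$. We must show that this does not depend on $i$.

Call an edge of $X(x,x')$ \emph{basic} if it is in the image of $p$. Degenerate edges are basic. If the edge of $g$ from $i$ to $j$ is basic, then there is a morphism $(\theta,g,u)$ of $B_1$ which shows that
\begin{equation}\label{basic} \Phi_i(\theta,g)=\Phi_j(\theta,g). \end{equation}
In particular, $\Phi(\theta):=\Phi_i(\theta,1)$ is independent of $i$, and is functorial in $\theta$. Since $\Phi_i(\theta,g)=\Phi(\theta)\Phi_i(\id,g)$, it remains to treat $\Phi_i(g):=\Phi_i(\id,g)$.

Fix $g\in X(x,x')_n$ and $i<j$. Because $p$ is $2$-connected and bijective on vertices, the edge of $g$ from $i$ to $j$ is homotopic rel endpoints to a zigzag of basic edges. By inserting two degenerate edges, we can ensure that the zigzag has an interior vertex with both adjacent edges pointing away from it. Let $P$ be the simplicial set obtained by gluing an abstract zigzag of this shape to $\Delta^n$ at $i$ and $j$. Its nondegenerate edges form no directed cycle. So its vertices have a compatible total order, which embeds $P$ in a simplex $\Delta^N$.

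The simplex $g$ and the zigzag define a map $P\to X(x,x')$. It is null-homotopic, because $P$ is homotopy equivalent to a circle whose image is the trivial loop. As the target is Kan, the map extends to a simplex $\widetilde{g}\in X(x,x')_N$.

Let $\theta:[n]\to[N]$ be the inclusion, so that $\theta^*\widetilde{g}=g$. Applying \eqref{basic} along the zigzag gives $\Phi_{\theta(i)}(\widetilde{g})=\Phi_{\theta(j)}(\widetilde{g})$. The equation $(\id,\widetilde{g})(\theta,1)=(\theta,1)(\id,g)$ in $A$ then yields
\[ \Phi(\theta)\Phi_i(g)=\Phi_{\theta(i)}(\widetilde{g})\Phi(\theta)=\Phi_{\theta(j)}(\widetilde{g})\Phi(\theta)=\Phi(\theta)\Phi_j(g). \]
Choose $\sigma:[N]\to[n]$ with $\sigma\circ\theta=\id$. Then $\Phi(\sigma)\Phi(\theta)=\id$, and so $\Phi_i(g)=\Phi_j(g)$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}\label{sub:end}

\begin{proof}
Assume (2), and put $\mathcal{Y}=\colim_JY$. By Lemma \ref{reflect}, the functor $\Z\to\mathcal{Y}$ is the localization at the images of all the morphisms $(\theta,1,1)$. Their images in $A$ are exactly the members of $W_A$. So by Lemma \ref{hz},
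\[ \mathcal{Y}\sqcup_\Z h\Z\simeq\mathcal{Y}\sqcup_\Z A\simeq\loc{A}{W_A}\simeq\D . \]
Proposition \ref{key} now gives (1).
\end{proof}

\section{Embeddings and monoids}\label{sec:apps}

We end with two applications: the embedding theorem in \S\ref{sub:emb}, and the case of monoids in \S\ref{sub:mon}.

\subsection{A Higman theorem for $\infty$-categories}\label{sub:emb}

\begin{thm}\label{embedding}
In the following statements, $R$ denotes a finitely presented category and $W$ a finite set of its morphisms.
\begin{enumerate}
\item Every recursively presented $\infty$-category admits a faithful functor to the idempotent completion of some $\loc{R}{W}$. If it has finitely many equivalence classes of objects, the functor can be taken to land in $\loc{R}{W}$.
\item If $h\D$ is equivalent to a finitely generated category and $\D$ admits a faithful functor to some $\loc{R}{W}$, then $\D$ is recursively presented.
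\item There is one pair $(R,W)$ such that every recursively presented $\infty$-category admits a faithful functor to the idempotent completion of $\loc{R}{W}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Construction \ref{flatten}, a recursively presented $\D$ is the colimit of the recursively presented span
\[ A\longleftarrow\coprod_{W_A}[1]\longrightarrow\coprod_{W_A}[0]. \]
Apply Proposition \ref{replace}, with $Y$ constant at the terminal category. The functor $\D\to\colim K$ is faithful by flatness. The functor $\colim K'\to\colim K$ is a Morita equivalence, and $\colim K'$ has the form $\loc{R}{W}$ by Lemma \ref{groth}. This proves the first assertion. For the second, choose $K'$ to contain a representative of each object of $\D$.

(2) Choose finitely many objects and morphisms generating $h\D$, and represent their images in the hammock localization of $(R,W)$. Between each pair of chosen objects, take the components of the hom-complex that contain a composite of the chosen generators. Membership in these components is recursively enumerable. The resulting simplicial category presents $\D$, by faithfulness.

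(3) By the uniformity in Proposition \ref{necessary}, the coproduct of the $\loc{R}{W}$ over all finite presentations is recursively presented. Apply (1) to this coproduct. The resulting pair is universal by (1) again. Here we use that idempotent completion preserves faithfulness, since a retract of a monomorphism of spaces is a monomorphism.
\end{proof}

\subsection{Classifying spaces of finitely presented monoids}\label{sub:mon}

We write $|C|$ for the classifying space of a category or monoid $C$.

\begin{thm}\label{monoids}
A connected space is equivalent to $|M|$ for a finitely presented monoid $M$ if and only if it is recursively presented and is equivalent to a CW complex with finite $2$-skeleton.
\end{thm}

\begin{proof}
If $M$ is finitely presented, then its nerve is recursively presented. Also $|M|$ is the localization of $M$ at its generators, so it has a finite $2$-skeleton by Proposition \ref{necessary} and Remark \ref{cells}.

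Conversely, let $V$ be a connected space with these properties. Apply $\Ex^\infty$ to a recursively presented model, restrict to the simplices with all vertices at the basepoint, and take the Kan loop group. This shows that $V$ is recursively presented as an $\infty$-category. By Theorem \ref{main}, $V\simeq|R|$ for a finitely presented category $R$.

Choose a spanning tree $\tau$ in the graph of generators of $R$. Form $R_1$ in two steps.
\begin{itemize}
\item Adjoin an object $z$, and a generator $f_x:x\to z$ for each object $x$ of $R$.
\item For each edge $w:x\to x'$ of $\tau$, adjoin an object $c_w$, a generator $\gamma_w:c_w\to x$, and the relation $\gamma_wf_x=\gamma_wwf_{x'}$.
\end{itemize}
Adjoining an object that only receives morphisms, or only emits them, cones off the colimit of the functor that it represents or corepresents. So the first step cones off the vertices of $\tau$. In the second step, the functor corepresented by $c_w$ is obtained from $\hom(x,-)$ by identifying the two distinct elements $f_x$ and $wf_{x'}$ of $\hom(x,z)$. It is thus the homotopy coequalizer of two maps $\hom(z,-)\rightrightarrows\hom(x,-)$. Its colimit is a circle, which is coned off along the triangle formed by $f_x$, $w$ and $f_{x'}$. Altogether, $|R_1|$ is obtained from $|R|$ by coning off $\tau$, so $|R_1|\simeq V$.

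Each $f_x$ is a monomorphism in $R_1$, since the only identifications made are between words with different last letters. Each $\gamma_wf_x$ is a monomorphism, since $c_w$ receives only its identity. Adjoin retractions of all these morphisms, and call the result $R_2$. By Lemma \ref{retractions}, this agrees with the $\infty$-categorical construction. On classifying spaces, each retraction attaches an edge and a triangle that collapses through it. So $|R_2|\simeq V$.

Now $R_2$ is finitely presented, and every object is a retract of $z$. By Lemma \ref{morita}, the monoid $M=\hom_{R_2}(z,z)$ is finitely presented. The Morita equivalence $M\to R_2$ induces $|M|\simeq V$.
\end{proof}

\begin{cor}
Let $A_2,A_3,\dots$ be abelian groups. There is a finitely presented monoid $M$ with $|M|$ simply connected and $\pi_n|M|\cong A_n$ for all $n\ge2$ if and only if the $A_n$ have uniformly recursively enumerable presentations and $A_2$ is finitely generated.
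\end{cor}

\begin{proof}
Given such groups, apply Theorem \ref{monoids} to the simplicial abelian group corresponding to the chain complex $(A_n)$ with zero differential. Conversely, the homotopy groups of a recursively presented Kan complex have uniformly recursively enumerable presentations, and a simply connected complex with finite $2$-skeleton has finitely generated $\pi_2$.
\end{proof}

\begin{rem}
The hypotheses and conclusions above cannot be improved in the obvious ways. The space $K(\mathbb{Q},2)$ shows that type $F_2$ cannot be weakened to finite presentability of the homotopy category. The space $K(\mathbb{Q},3)$ shows that $R$ cannot always be finite, and that $M$ cannot always have a finite complete rewriting system, since either would force the classifying space to have finite type (see \cite{Bro} for the latter).

Two questions remain. We do not know whether the pair $(R,W)$ in Theorem \ref{main} can be chosen to admit a homotopical three-arrow calculus in the sense of \cite{MG}. And the functors constructed in Theorem \ref{embedding} need not be full; we have not addressed the existence of fully faithful ones.
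\end{rem}

\end{document}
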